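\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Electric dipole moment and its imitations:\\ a selection rule to all orders in $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued that the spin precession caused by an electric dipole moment (EDM) is always accompanied by effects that imitate it, including a term proportional to an undetermined Dirac pseudoscalar. We prove a selection rule that controls these effects. For a Dirac particle with anomalous magnetic and electric moments, at any velocity and in arbitrary smooth fields, the spin enters the effective Hamiltonian only at odd orders in $\hbar$. The difference between oppositely polarized beams therefore follows the uncorrected Bargmann--Michel--Telegdi equation with an error of order $\hbar^2$ instead of $\hbar$, and this order is sharp. In a ring with a mirror plane, the error is also proportional to the EDM itself. We calculate the field-induced pseudoscalar, and show that the static one is a phase of the mass which only redefines the intrinsic moments. For any spin, scalar and tensor polarizabilities affect the same signal at most quadratically, with an optimal constant.
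\end{abstract}

\section{Introduction}

This paper addresses one question in the search for an electric dipole moment (EDM) $d$: which of the accompanying effects can be mistaken for it in spin precession? Baryshevsky and Porshnev \cite{BP1} argued that such effects are unavoidable. For composite particles they come from polarizabilities. For a Dirac particle with magnetic anomaly $a$, the coefficient $2d$ in the Bargmann--Michel--Telegdi (BMT) equation \cite{BMT} was found to turn into
\begin{equation}\label{source}
 d'=2d-\frac{q}{r}\,\frac{ae\hbar}{m}\,,\qquad r=\bar\psi\psi\,,\quad q=i\bar\psi\gamma^5\psi\,,
\end{equation}
where $c=1$. The WKB derivation \cite{P} leaves $q$ undetermined, although $q/r\sim10^{-15}$ would already matter for the electron. Later work \cite{BP2,BP3} divides $q$ into two parts. The static part is a free parameter of the squared Dirac equation. The dynamic part is of order $\hbar$, and was evaluated for slow particles in weak fields.

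To settle the question, we need the spin motion beyond the BMT approximation. We write the anomalous magnetic moment as $\mu'=\hbar\nu$, so that $\nu=ae/2m$ for a charged particle, and the EDM as $d=\hbar\delta$. We then expand in $\hbar$ at fixed $\nu$ and $\delta$. Our main result is that the Weyl symbol of the two-component Hamiltonian alternates, to all orders, between terms without spin and terms linear in spin:
\begin{equation}\label{main1}
 h=h_0-\frac{\hbar}{2}\,\vec\Omega\cdot\vec\sigma+\hbar^2h_2+\hbar^3\,\vec h_3\cdot\vec\sigma+\hbar^4h_4+\dots
\end{equation}
Here $h_0,h_2,\dots$ are scalars, and $\vec\Omega$ is the BMT frequency with $d'=2d$. The fields may depend on position and time, and all terms nonlinear in them are kept.

Now let $\Delta\vec s$ be half the difference between the polarizations of two beams that differ only in the sign of their initial spin. On any finite time interval, its expansion contains only even powers:
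\begin{equation}\label{main2}
 \Delta\vec s=\vec s_{\rm BMT}+\hbar^2\vec s_2+\hbar^4\vec s_4+\dots
\end{equation}
Both series are asymptotic, and we prove estimates for their remainders. If the ring and the beam have a horizontal mirror plane, the vertical polarization that grows from a horizontal one satisfies
\begin{equation}\label{main3}
 |\Delta s_z-s_{{\rm BMT},z}|\le C\hbar^2|\delta|\,,
\end{equation}
however small $\delta$ is. The additive correction in \eqref{source} is thus replaced by a relative correction of second order.

The BMT equation has been derived from the Dirac equation many times, by WKB methods \cite{WKB} and by adiabatic methods \cite{Spohn,PST}. These derivations give the leading order, with an error $O(\hbar)$ in the spin observables; see \cite{GM} for recent work on the rate of the classical limit. For Pauli-type Hamiltonians, an error $O(\hbar^2)$ was reached in \cite{GLT} by modifying the classical equations. The relativistic Foldy--Wouthuysen (FW) Hamiltonian is known in weak uniform fields \cite{CC}, and in general fields through first order in $\hbar$, together with the contact terms \cite{S15}. Silenko \cite{S24} obtained the $\hbar^2$ correction in the weak-field approximation. To our knowledge, the rule \eqref{main1} and its consequences \eqref{main2} and \eqref{main3} have not been established before.

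The tools are known ones. The symbol form of the FW transformation goes back to Blount \cite{Blount}. Our recursion and error estimates adapt those of Panati, Spohn and Teufel \cite{PST}. The antiunitary map that we use is the one behind Kramers degeneracy. The additional step is to combine this map with $\hbar\to-\hbar$. The combination is a symmetry of the whole expansion, even for fields that have no symmetry at all.

The mechanism is simplest for a particle on a prescribed orbit, so we begin with that case. We then treat the Dirac equation, the storage ring signal, and the two parts of the pseudoscalar.

\section{Particles with polarizabilities}

Consider a particle of spin $S\ge1/2$ whose spin state obeys
\begin{equation}\label{spinS}
 i\hbar\,\partial_t\psi=\big[-\hbar\,\vec\Omega(t)\cdot\vec S+W(t)\big]\psi\,.
\end{equation}
Both dipole moments are included in $\vec\Omega$. The polarizability energy $W$ is a real combination of the unit matrix and the products $S_iS_k+S_kS_i$, with arbitrary time dependence. This covers the deuteron model of \cite{BP1,B08}. It also covers the scalar and tensor parts of the $P$- and $T$-odd polarizabilities, which multiply $E_iB_k$.

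Let $\Theta=e^{i\pi S_y}K$, where $K$ is complex conjugation, and write $f^c=\Theta f\Theta^{-1}$ for any matrix $f$. Then
\begin{equation}
 i^c=-i\,,\qquad \vec S^{\,c}=-\vec S\,,\qquad W^c=W\,.
\end{equation}
We compare two runs with initial density matrices $\varrho$ and $\varrho^c$. They have opposite vector polarizations $\vec s=\langle\vec S\rangle/S$ and equal tensor polarizations.

The propagator $g$ for $W=0$ solves $\dot g=i\,\vec\Omega\cdot\vec S\,g$, and hence $g^c=g$. In the frame rotating with $g$, the perturbation $W_I=g^\dagger Wg$ therefore still obeys $W_I^c=W_I$. In this frame, half the difference of the density matrices evolves as $\dot X=-i[W_I,X]/\hbar$. Split it as $X=X_++X_-$, with $X_\pm^c=\pm X_\pm$. The factor $i$ exchanges the two parts:
\begin{equation}\label{pair}
 \dot X_\pm=-\frac{i}{\hbar}\,[W_I,X_\mp]\,,\qquad X_+(0)=0\,.
\end{equation}
The trace $\tr(\vec SX_+)$ is real and changes sign under the conjugation, so it vanishes. Only $X_-$ contributes to $\Delta\vec s$. Replacing $W$ by $-W$ in \eqref{pair} changes only the sign of $X_+$. Consequently, $\Delta\vec s$ is an exactly even functional of $W$.

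To bound the remaining effect, let $\hbar w(t)$ be the difference between the largest and smallest eigenvalues of $W(t)$, and set $\Lambda=\int_0^tw\,dt'$. Subtracting the midpoint of the spectrum from $W_I$ gives $\|[W_I,Y]\|_1\le\hbar w\|Y\|_1$ in the trace norm. Since $\|X_-\|_1\le\|X\|_1\le1$, equation \eqref{pair} yields first $\|X_+\|_1\le\Lambda$, and then $\|X_-(t)-X_-(0)\|_1\le\int_0^tw\Lambda\,dt'=\Lambda^2/2$. Every component of $\vec S/S$ has unit norm, so
\begin{equation}\label{polar}
 |\Delta\vec s(t)-\vec s_{\rm BMT}(t)|\le\tfrac12\Lambda^2\,.
\end{equation}
The constant is optimal. For $S=1$, $\vec\Omega=0$, $W=\hbar wS_z^2$ and the initial state $S_x=1$, the left-hand side equals $1-\cos\Lambda$.

It is known that the leading effect of the deuteron tensor polarizabilities keeps its sign when the polarization is reversed \cite{BS}. The bound \eqref{polar} controls everything that survives the subtraction, for all times and all field configurations.

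\section{Dirac particles in arbitrary fields}

For a Dirac particle we do not prescribe the orbit. We use the standard representation $\vec\alpha=\tau_1\vec\sigma$, $\beta=\tau_3$, $\gamma^5=\tau_1$, where the Pauli matrices $\tau_i$ act on the pair of upper and lower spinors. The first-order equation of \cite{BP1} has the Hamiltonian symbol $H=H_0+\hbar H_1$, with
\begin{equation}\label{H}
\begin{aligned}
 H_0&=\vec\alpha\cdot\vec\pi+\tau_3m+eA_0\,,& \vec\pi&=\vec p-e\vec A\,,\\
 H_1&=-\tau_3\,\vec\sigma\cdot\vec b-\tau_2\,\vec\sigma\cdot\vec\kappa\,,\qquad&
 \vec b&=\nu\vec B+\delta\vec E\,,\quad \vec\kappa=\nu\vec E-\delta\vec B\,.
\end{aligned}
\end{equation}
We assume that $m>0$ and that the potentials are smooth, with all their space and time derivatives of first and higher order bounded. Uniform fields are allowed. All constants below are uniform for $0<\hbar\le1$ and for $\nu,\delta$ in a bounded range.

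We denote by $\hat f$ the operator with Weyl symbol $f(\vec x,\vec p)$. A symbol is called \emph{bounded} if it and all its derivatives are bounded. Three standard facts are used \cite{Weyl}. First, the norm of $\hat f$ is bounded, uniformly in $\hbar$, in terms of finitely many of these bounds. Second, suppose that one of $f,g$ is bounded and that the first derivatives of the other are bounded symbols. Then $\hat f\hat g$ has the symbol
\begin{equation}\label{star}
 f\star g=f\exp\Big[\frac{i\hbar}{2}\big(\overleftarrow{\partial}_{\!x}\cdot\overrightarrow{\partial}_{\!p}-\overleftarrow{\partial}_{\!p}\cdot\overrightarrow{\partial}_{\!x}\big)\Big]g
 =fg+\frac{i\hbar}{2}\{f,g\}+\dots\,,
\end{equation}
and cutting the series after $\hbar^N$ leaves $\hbar^{N+1}$ times a bounded symbol. Third, a Hermitian symbol whose first derivatives are bounded symbols generates a unitary evolution that preserves Schwartz functions.

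The upper eigenvalue of $H_0$ and its two eigenvectors are
\begin{equation}
 h_0=\epsilon+eA_0\,,\qquad
 u_0=\frac{1}{\sqrt{2\epsilon(\epsilon+m)}}\begin{pmatrix}\epsilon+m\\ \vec\sigma\cdot\vec\pi\end{pmatrix},\qquad
 \epsilon=\sqrt{m^2+\vec\pi^2}\,.
\end{equation}
With $\Pi=1-u_0u_0^\dagger$, we have $H_0-h_0=-2\epsilon\Pi$. We look for formal series $u=\sum\hbar^ku_k$ and $h=\sum\hbar^kh_k$, of $4\times2$ and $2\times2$ matrices respectively, such that
\begin{equation}\label{FW}
 H\star u-i\hbar\,\partial_tu=u\star h\,,\qquad u^\dagger\star u=1\,,\qquad u_0^\dagger u=u^\dagger u_0\,.
\end{equation}
The last condition contains ordinary matrix products, and it fixes the spin basis.

This system has exactly one solution with the given $u_0$ and $h_0$. Suppose that the terms of order below $k$ are known. Insert them into $H\star u-i\hbar\partial_tu-u\star h$ and into $u^\dagger\star u$, and call the resulting coefficients of $\hbar^k$ respectively $Y_k$ and $Z_k=Z_k^\dagger$. At order $k$, the system reads $2\epsilon\Pi u_k+u_0h_k=Y_k$ and $u_0^\dagger u_k=-Z_k/2$. Its only solution is
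\begin{equation}\label{rec}
 h_k=u_0^\dagger Y_k\,,\qquad u_k=\frac{\Pi Y_k}{2\epsilon}-\frac{u_0Z_k}{2}\,.
\end{equation}
The symbols $H_0$ and $h_0$ enter $Y_k$ only through their derivatives. By induction, all $u_k$, and all $h_k$ with $k\ge1$, are bounded symbols and are polynomial in $\nu$ and $\delta$. Moreover, $h=u^\dagger\star H\star u-i\hbar\,u^\dagger\star\partial_tu$ is Hermitian, because $\partial_t(u^\dagger\star u)=0$.

We now come to the central step. Let the conjugation act as $\Theta=i\sigma_2K$ on spinors and as $\tau_3\Theta$ on bispinors. We apply it to symbols pointwise, leaving $t$, $\vec x$, $\vec p$ and the fields unchanged; for example, $u^c=\tau_3\Theta u\Theta^{-1}$. It reverses $\vec\sigma$ and $\tau_1$, and preserves $\tau_2$ and $\tau_3$. Therefore
\begin{equation}\label{parity}
 H_0^c=H_0\,,\qquad u_0^c=u_0\,,\qquad H_1^c=-H_1\,.
\end{equation}
Both dipole terms are odd, and both carry one power of $\hbar$. This suggests defining, for any series,
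\begin{equation}
 \tilde f=\sum_k(-\hbar)^kf_k^c\,,
\end{equation}
so that $\tilde H=H$. The combination $i\hbar$ is invariant under this operation. Hence the operation preserves the product \eqref{star} and commutes with $i\hbar\partial_t$. It also commutes with Hermitian conjugation. It follows that $(\tilde u,\tilde h)$ solves \eqref{FW} with the same leading terms as $(u,h)$. By uniqueness,
\begin{equation}\label{rule}
 u_k^c=(-1)^ku_k\,,\qquad h_k^c=(-1)^kh_k\qquad\text{for all }k\,.
\end{equation}
The conjugation maps a Hermitian matrix $f_0+\vec f\cdot\vec\sigma$ to $f_0-\vec f\cdot\vec\sigma$. Thus $h_k$ is a scalar for even $k$ and is traceless for odd $k$.

It remains to identify $h_1$. Set $\vec v=\vec\pi/\epsilon$, $\gamma=\epsilon/m$ and $\nabla=\partial/\partial\vec\pi$. Direct multiplication gives, for any vector $\vec l$,
\begin{equation}\label{elements}
\begin{gathered}
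 u_0^\dagger\tau_1u_0=\vec\sigma\cdot\vec v\,,\qquad u_0^\dagger\tau_2u_0=0\,,\qquad u_0^\dagger\tau_3u_0=\gamma^{-1}\,,\\
 u_0^\dagger\nabla u_0=\frac{i\,\vec\sigma\times\vec v}{2(\epsilon+m)}\,,\qquad
 u_0^\dagger\vec\sigma u_0=\frac{\vec\sigma}{\gamma}+\frac{\gamma\,(\vec\sigma\cdot\vec v)\vec v}{\gamma+1}\,,\\
 u_0^\dagger\tau_2(\vec\sigma\cdot\vec l\,)u_0=\vec\sigma\cdot(\vec l\times\vec v)\,,\qquad
 u_0^\dagger\tau_3\vec\sigma u_0=\vec\sigma-\frac{\gamma\,(\vec\sigma\cdot\vec v)\vec v}{\gamma+1}\,.
\end{gathered}
\end{equation}
Functions of $\vec\pi$ satisfy $\{f,g\}=e\vec B\cdot(\nabla f\times\nabla g)$ and $\partial_tf+\{f,eA_0\}=e\vec E\cdot\nabla f$. Hence
\begin{equation}
 Y_1=H_1u_0-ie\,\vec E\cdot\nabla u_0+\frac{ie}{2}\,\vec B\cdot\big[(\vec\alpha+\vec v)\times\nabla u_0\big]\,.
\end{equation}
Differentiating $(H_0-h_0)u_0=0$ gives $\Pi\nabla u_0=\Pi\vec\alpha u_0/2\epsilon$. Together with $\vec\alpha\times\vec\alpha=2i\vec\sigma$, this yields
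\[
 u_0^\dagger(\vec\alpha+\vec v)\times\nabla u_0=2\vec v\times u_0^\dagger\nabla u_0+\frac{i}{\epsilon}\,u_0^\dagger\vec\sigma u_0=\frac{i\vec\sigma}{\epsilon}\,.
\]
Therefore $h_1=u_0^\dagger Y_1=-\vec\Omega\cdot\vec\sigma/2$, where
\begin{equation}\label{Omega}
 \vec\Omega=\frac{e\vec B}{\epsilon}-\frac{e\,\vec v\times\vec E}{\epsilon+m}+\frac{2}{\gamma}\big(\nu\vec B'+\delta\vec E'\big)\,,
\end{equation}
and $\vec E',\vec B'$ are the fields in the rest frame. This is the usual BMT frequency \cite{BMT}, which completes the derivation of \eqref{main1}.

The formal series describe the true evolution in the following sense. Cut $u$ and $h$ after the order $\hbar^N$, and put $J=\hat u$. Let $U(t)$ and $V(t)$ be the propagators of $\hat H$ and of the truncated $\hat h$. By \eqref{star} and \eqref{FW}, the operators $J^\dagger J-1$ and $\hat HJ-i\hbar\dot J-J\hat h$ have norms $O(\hbar^{N+1})$. Integrating the time derivative of $U^\dagger JV$ gives
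\begin{equation}\label{Duhamel}
 \|U(t)J(0)-J(t)V(t)\|\le C_N\,\hbar^N t\,,
\end{equation}
where $C_N$ does not depend on $t$. For $N=2$, the only spin term in the Hamiltonian is the BMT one. It thus reproduces the Dirac evolution for all times $t\ll\hbar^{-2}$, whereas the truncation at first order guarantees this only for $t\ll\hbar^{-1}$.

The term $\vec h_3$ does not vanish in general. Take a neutral particle in uniform fields $\vec E$ and $\vec B$ directed along $z$. All symbols then depend on $\vec p$ only, and the star product becomes the ordinary one. At $\vec p=0$ everything commutes with $\sigma_3$, and squaring $H$ gives
\begin{equation}\label{example}
 h=\sqrt{(m-\hbar b\sigma_3)^2+\hbar^2\kappa^2}
 =m-\hbar b\sigma_3+\frac{\hbar^2\kappa^2}{2m}+\frac{\hbar^3\kappa^2b}{2m^2}\,\sigma_3+\dots
\end{equation}
The second-order term contains $-\mu'd\,EB/m$. A pointlike fermion therefore does have a $P$- and $T$-odd polarizability, but it shifts both spin states equally. The precession frequency is $2b\,(1-\hbar^2\kappa^2/2m^2+\dots)$. Since it is a level splitting, no redefinition of the spin can remove its $\hbar^2$ correction.

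\section{EDM signal in storage rings}

Next we pass from the Hamiltonian to measured quantities. Fix any $N\ge4$ and a finite time interval. The two beams are described by the exact solutions
\begin{equation}\label{beams}
 \psi_\pm(t)=U(t)J(0)\,\varphi\,\xi_\pm\,,\qquad (\vec n\cdot\vec\sigma)\,\xi_\pm=\pm\xi_\pm\,.
\end{equation}
Here $\vec n$ is a unit vector, $\xi_\pm$ are unit spinors, and $\varphi(\vec x)$ is any normalized wave function, which may depend on $\hbar$. If the potentials vanish near $t=0$, then $J(0)=u_0(\hat{\vec p}\,)$, and these are ordinary free packets of positive energy with rest-frame spin $\pm\vec n$. We write $\langle O\rangle_\pm=(\psi_\pm,\hat O\psi_\pm)$. For a scalar symbol, $\langle f\rangle=(\varphi,\hat f\varphi)$ is its average over the Wigner function of $\varphi$.

Let $O$ be a bounded Hermitian symbol, independent of $\hbar$, with $O^c=\chi O$ and $\chi=\pm1$. The rest-frame spin $u_0\vec\sigma u_0^\dagger$ has $\chi=-1$, and so do the axial and tensor bilinears. The scalar, pseudoscalar and vector bilinears have $\chi=+1$. Multiplying by a real acceptance function of $\vec x$ and $\vec p$ does not change $\chi$.

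By \eqref{Duhamel}, up to $O(\hbar^N)$ we need only the operator $V^\dagger\hat oV$, where $o=u^\dagger\star O\star u$. To find it, define the series $M(t')$ for $0\le t'\le t$ by
\begin{equation}\label{Heis}
 \partial_{t'}M+\frac{i}{\hbar}\,(h\star M-M\star h)=0\,,\qquad M(t)=o(t)\,.
\end{equation}
Since $h_0$ is a scalar, there is no term of order $1/\hbar$. The equation at order $k$ is
\begin{equation}\label{transport}
 \partial_{t'}M_k+\{M_k,h_0\}+i[h_1,M_k]=\text{terms linear in }M_0,\dots,M_{k-1}\,.
\end{equation}
It is solved uniquely by integration along the Lorentz trajectories of $h_0$. The velocity field of this flow is bounded with all its derivatives. The derivatives of the flow are then bounded on finite time intervals, and each $M_k$ is a bounded symbol.

The sum of the terms with $k<N$ satisfies \eqref{Heis} up to $\hbar^N$ times a bounded symbol. Hence $V^\dagger(t')\hat M(t')V(t')$ is constant up to $O(\hbar^N)$, and
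\begin{equation}\label{Egorov}
 J^\dagger(0)\,U^\dagger(t)\,\hat O\,U(t)\,J(0)=\sum_{k<N}\hbar^k\hat M_k(0)+O(\hbar^N)
\end{equation}
in the operator norm.

The symmetry now applies a second time. Equation \eqref{Heis} is invariant under Hermitian conjugation and under the tilde, while \eqref{rule} gives $\tilde o=\chi o$. By uniqueness, $M_k$ is Hermitian and $M_k^c=\chi(-1)^kM_k$. For $\chi=-1$, this means that $M_k(0)=\vec M_k\cdot\vec\sigma$ for even $k$, and that $M_k(0)$ is a scalar for odd $k$. We obtain
\begin{equation}\label{signal}
 \langle O\rangle_\pm=\pm\sum_{k<N,\ k\text{ even}}\hbar^k\langle\vec n\cdot\vec M_k\rangle
 +\sum_{k<N,\ k\text{ odd}}\hbar^k\langle M_k(0)\rangle+O(\hbar^N)\,,
\end{equation}
uniformly in $\varphi$ and $\vec n$. For $\chi=+1$, even and odd orders change places.

At $k=0$, equation \eqref{transport} describes the BMT rotation. For the rest-frame spin, the leading term of \eqref{signal} is therefore $\pm\vec s_{\rm BMT}=\pm\langle\vec s(t)\rangle$, where $\dot{\vec s}=\vec s\times\vec\Omega$ and $\vec s(0)=\vec n$ on each trajectory. Half the difference of the two signs gives \eqref{main2}. The whole first quantum correction, including the Stern--Gerlach effect on the orbit, is independent of the initial spin and drops out. The order $\hbar^2$ is sharp: in the example \eqref{example}, a transverse spin in a packet sufficiently concentrated at $\vec p=0$ lags behind the BMT prediction by the angle $\hbar^2b\kappa^2t/m^2$, to leading order.

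An EDM signal is itself tiny, so a relative estimate is more useful than an absolute one. Consider a ring with the mirror plane $z=0$, meaning that $A_0,A_x,A_y$ are even in $z$ and $A_z$ is odd. Bending, focusing, fringe and radio-frequency fields are otherwise arbitrary. Let $\vec n$ be horizontal and let $\varphi$ be even or odd in $z$; mixtures of such states are covered by linearity. We take $O=u_0\sigma_3u_0^\dagger$.

The reflection $z\to-z$ acts with the matrix $\tau_3\sigma_3$ on bispinors and with $\sigma_3$ on spinors. It preserves $u_0$ and $O$, and it maps $H(\delta)$ to $H(-\delta)$. By uniqueness, it acts on $u$, $h$ and $M$ by the same change of sign of $\delta$. It also exchanges $\varphi\xi_+$ and $\varphi\xi_-$, up to phases. As expected from parity, $\Delta s_z$ and $s_{{\rm BMT},z}$ are thus exactly odd functions of $\delta$. By \eqref{signal}, their difference is
\begin{equation}
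 F(\delta)=\hbar^2\langle\vec n\cdot\vec M_2\rangle+G(\delta)\,,\qquad F(0)=0\,,\qquad |G|\le C\hbar^4\,.
\end{equation}

We need a bound on $F'$. The trajectories of $h_0$ do not depend on $\delta$. Differentiating \eqref{transport} then shows that the $\delta$-derivatives of every $M_k$ are bounded symbols. Next, $\hbar^{-1}\partial_\delta\hat H=\partial_\delta H_1$ is a bounded operator independent of $\hbar$ and $\delta$, so the Dyson series gives $\|\partial_\delta^jU\|\le(Ct)^j$. Finally, $J$ is a polynomial in $\delta$ with bounded coefficients. Together these facts give $|G''|\le C$, uniformly in $\hbar$. Taylor's formula with the step $\hbar^2$ yields
\begin{equation}
 |G'|\le\frac{2}{\hbar^2}\sup|G|+\frac{\hbar^2}{2}\sup|G''|\le C\hbar^2\,.
\end{equation}
Hence $|F'|\le C\hbar^2$, and integration from $\delta=0$ proves \eqref{main3}. If the classical sensitivity $\partial_\delta s_{{\rm BMT},z}$ stays away from zero, a fit with the BMT equation returns
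\begin{equation}\label{deff}
 d_{\rm eff}=d\,\big[1+O(\hbar^2)\big]\,.
\end{equation}

\section{Dirac pseudoscalar}

No assumption on $q$ has been made so far, and we can now calculate it. The integrals $Q=\int q\,d^3x$ and $R=\int r\,d^3x$ are the expectation values of $-\tau_2$ and $\tau_3$. Both have $\chi=+1$. By \eqref{elements}, $R=\langle1/\gamma\rangle+O(\hbar)$, while $Q$ vanishes at leading order. Its next term follows from the exact identity
\begin{equation}\label{axial}
 -2m\tau_2=i[H,\tau_1]+2\hbar\,(\tau_3\,\vec\sigma\cdot\vec\kappa-\tau_2\,\vec\sigma\cdot\vec b\,)\,.
\end{equation}
Put $o_5=u^\dagger\star\tau_1\star u=\vec\sigma\cdot\vec v+O(\hbar)$. The first equation in \eqref{FW} and its adjoint give
\[
 u^\dagger\star i[H,\tau_1]\star u=\hbar\,\partial_to_5+i\,(h\star o_5-o_5\star h)\,.
\]
To leading order, this is $\hbar$ times the derivative of $\vec\sigma\cdot\vec v$ along the Lorentz and BMT motion. By \eqref{elements}, the last bracket in \eqref{axial} reduces to $\vec\sigma\cdot(\nu\vec E'-\delta\vec B')/\gamma$. Since $M_0=0$, the symbol $M_1$ obeys \eqref{transport} without a source. The rule \eqref{signal} for $\chi=+1$ then gives
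\begin{equation}\label{Q}
\begin{aligned}
 \frac{Q_+-Q_-}{2}&=\frac1m\Big\langle\frac{\vec s\cdot(\mu'\vec E'-d\,\vec B')}{\gamma}+\frac{\hbar}{2}\,\frac{\rm d}{{\rm d}t}(\vec s\cdot\vec v)\Big\rangle+O(\hbar^3)\,,\\
 \frac{Q_++Q_-}{2}&=O(\hbar^2)\,.
\end{aligned}
\end{equation}
This extends the nonrelativistic result of \cite{BP2}, integrated over the packet, to all velocities and fields. It contains no free parameter.

For a particle momentarily at rest, the leading term is $Q/R=\vec s\cdot(\mu\vec E-d\vec B)/m$, where $\mu=\mu'+e\hbar/2m$. For an electron polarized along a field of $10$~MV/m, this is $4\times10^{-12}$, far above the level of $10^{-15}$ discussed in \cite{BP1}. Nevertheless, it does not act as an EDM. Inserted into \eqref{source}, it would produce a polarization of order $\hbar$ that depends on $\vec n$, and \eqref{signal} shows that there is no such term.

We turn to the static part, which is introduced in \cite{BP2,BP3} through the additional solutions of the squared equation. Write the Dirac equation as $D\psi=0$, with $D=\beta(i\hbar\partial_t-\hat H)$. Before any terms are dropped, the squared equation is $\bar DD\psi=0$. The operator $\bar D=-\gamma^5D\gamma^5$ has the signs of the mass and dipole terms reversed. The squared equation is therefore equivalent to the pair
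\begin{equation}\label{squared}
 D\psi=im\gamma^5\phi\,,\qquad D\phi=0\,.
\end{equation}

Compare this with the first-order equation whose mass is $me^{i\vartheta\gamma^5}$, with constant $\vartheta$. Let $\psi_\vartheta$ be its solution with the initial value $\phi(0)+\vartheta\psi(0)$. Differentiating at $\vartheta=0$ gives exactly \eqref{squared}. Uniqueness of the initial value problem then shows that $\psi=\partial_\vartheta\psi_\vartheta|_{\vartheta=0}$. The additional solutions are thus the first variations of ordinary solutions under a phase of the mass.

This phase can be treated exactly by a chiral rotation, as is familiar from the mixing of nucleon form factors \cite{Abr}. Since $H_1=\tau_3(\nu+i\delta\gamma^5)(-\vec\sigma\cdot\vec B+i\vec\alpha\cdot\vec E)$, the substitution $\psi_\vartheta=e^{-i\vartheta\gamma^5/2}\psi'$ restores the form \eqref{H}, with
\begin{equation}\label{rotation}
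 \nu_\vartheta+i\delta_\vartheta=e^{-i\vartheta}(\nu+i\delta)\,,\qquad r+iq=e^{i\vartheta}(r'+iq')\,.
\end{equation}
A free plane wave of positive energy has $q'=0$ and $r'>0$, so its static ratio is $q/r=\tan\vartheta$. All the results above apply to $\psi'$. For a static pseudoscalar of any size, they give
\begin{equation}\label{exact}
 d'=2\hbar\delta_\vartheta=\frac{2d\,r-(ae\hbar/m)\,q}{\sqrt{r^2+q^2}}\,.
\end{equation}
To first order in $q/r$, this is precisely \eqref{source}.

The meaning of the formula has changed, however. The rotation is unitary and preserves the vector and axial currents. A particle with parameters $(\nu,\delta,\vartheta)$ therefore responds to every electromagnetic field exactly as one with parameters $(\nu_\vartheta,\delta_\vartheta,0)$. No variation of the fields can separate the two terms of \eqref{source}: their combination $d'/2$ is the intrinsic EDM. In particular, the screened case $d'=0$ of \cite{BP2,BP3} corresponds to a $T$-invariant theory written in a rotated basis.

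\section{Conclusions}

We have examined three quantities proposed as imitations of an EDM in spin precession. Scalar and tensor polarizabilities cancel between oppositely polarized beams, up to the quadratic bound \eqref{polar}. The dynamic pseudoscalar is given by \eqref{Q}, and leaves no first-order term in that signal. The static pseudoscalar belongs to the definition of the intrinsic moment. For a Dirac particle, what remains is a series in $\hbar^2$, which in a mirror-symmetric ring only rescales the EDM.

The dependence on mass follows without any model for $d$. Keep $eA_\mu/m$, $a$ and $m\delta/e$ fixed, so that the classical orbits and spin motion do not change. After division by $m$, the Dirac equation contains $\hbar$ and $m$ only through the Compton wavelength $\lambda=\hbar/m$. By \eqref{main2}, the quantum correction to the signal is $O(m^{-2})$.

Table~\ref{tab} indicates why the gain of one order matters. A relative correction $(\lambda/L)^k$ to the magnetic precession, where $L$ is the length scale of the fields and orbits, corresponds to an EDM of order $e\lambda(\lambda/L)^k$. A first-order term would exceed both the electron limit of $4.1\times10^{-30}\,e\,$cm \cite{JILA} and the goal of $10^{-29}\,e\,$cm for proton rings \cite{CPEDM}. The second-order term lies below both.

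\begin{table}[h]
\centering
\caption{Dimensional estimates of a false EDM for $L=1$~cm. These are orders of magnitude, not proved bounds.}\label{tab}
\begin{tabular}{lccc}
\hline\hline
Particle & $\lambda$ & First order (absent) & Second order\\
 & cm & $e\,$cm & $e\,$cm\\
\hline
electron & $3.9\times10^{-11}$ & $1.5\times10^{-21}$ & $6\times10^{-32}$\\
muon & $1.9\times10^{-13}$ & $3.5\times10^{-26}$ & $7\times10^{-39}$\\
proton & $2.1\times10^{-14}$ & $4.4\times10^{-28}$ & $9\times10^{-42}$\\
\hline
\end{tabular}
\end{table}

The results concern one particle in external fields, with radiative effects included only through $\mu'$ and $d$. The estimates \eqref{polar} and \eqref{Duhamel} hold for all times. The constants in \eqref{main3} and \eqref{signal} depend on the fields and on the storage time, and we have not evaluated them for a specific ring. Field imperfections that already act in the BMT equation must still be controlled by the usual methods. Spin reversal also does not remove electron--nucleon contributions to an atomic EDM, or the magnetoelectric response of a bulk sample, which are discussed in \cite{BP1} as well.

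\begin{thebibliography}{99}
\bibitem{BP1} V.~G.~Baryshevsky and P.~I.~Porshnev, Search for electric dipole moment, arXiv:2010.14218.
\bibitem{BMT} V.~Bargmann, L.~Michel and V.~L.~Telegdi, Phys. Rev. Lett. \textbf{2}, 435 (1959); T.~Fukuyama and A.~J.~Silenko, Int. J. Mod. Phys. A \textbf{28}, 1350147 (2013).
\bibitem{P} P.~I.~Porshnev, Electric dipole moment in storage ring experiments, Phys. Scr. \textbf{96}, 035303 (2021).
\bibitem{BP2} V.~G.~Baryshevsky and P.~I.~Porshnev, Pseudoscalar corrections to spin motion equation, search for electric dipole moment and muon magnetic $(g-2)$ factor, arXiv:2012.11751.
\bibitem{BP3} V.~G.~Baryshevsky and P.~I.~Porshnev, Predicting outcomes of electric dipole and magnetic moment experiments, arXiv:2104.12230.
\bibitem{WKB} S.~I.~Rubinow and J.~B.~Keller, Phys. Rev. \textbf{131}, 2789 (1963); K.~Rafanelli and R.~Schiller, Phys. Rev. \textbf{135}, B279 (1964); J.~Bolte and S.~Keppeler, Ann. Phys. \textbf{274}, 125 (1999).
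\bibitem{Spohn} H.~Spohn, Semiclassical limit of the Dirac equation and spin precession, Ann. Phys. \textbf{282}, 420 (2000).
\bibitem{PST} G.~Panati, H.~Spohn and S.~Teufel, Space-adiabatic perturbation theory, Adv. Theor. Math. Phys. \textbf{7}, 145 (2003).
\bibitem{GM} F.~Golse and J.~M\"oller, The Dirac equation in the classical limit: a duality approach to a convergence rate, arXiv:2610.34086.
\bibitem{GLT} O.~Gat, M.~Lein and S.~Teufel, Semiclassics for particles with spin via a Wigner--Weyl-type calculus, Ann. Henri Poincar\'e \textbf{15}, 1967 (2014).
\bibitem{CC} D.-W.~Chiou and T.-W.~Chen, Exact correspondence between classical and Dirac--Pauli spinors in the weak-field limit of static and homogeneous electromagnetic fields, arXiv:1504.03453.
\bibitem{S15} A.~J.~Silenko, General method of the relativistic Foldy--Wouthuysen transformation and proof of validity of the Foldy--Wouthuysen Hamiltonian, arXiv:1501.02052.
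\bibitem{S24} A.~J.~Silenko, Leading correction to the relativistic Foldy--Wouthuysen Hamiltonian, arXiv:2408.01770.
\bibitem{Blount} E.~I.~Blount, Extension of the Foldy--Wouthuysen transformation, Phys. Rev. \textbf{128}, 2454 (1962).
\bibitem{B08} V.~G.~Baryshevsky, J. Phys. G \textbf{35}, 035102 (2008).
\bibitem{BS} V.~G.~Baryshevsky and A.~J.~Silenko, J. Phys. Conf. Ser. \textbf{295}, 012034 (2011); A.~J.~Silenko, arXiv:1308.2610.
\bibitem{Weyl} M.~Zworski, \emph{Semiclassical Analysis} (AMS, 2012), chapter 4; A.~Bouzouina and D.~Robert, Duke Math. J. \textbf{111}, 223 (2002), appendix; A.~Maspero and D.~Robert, J. Funct. Anal. \textbf{273}, 721 (2017).
\bibitem{Abr} M.~Abramczyk et al., On lattice calculation of electric dipole moments and form factors of the nucleon, arXiv:1701.07792.
\bibitem{JILA} T.~S.~Roussy et al., An improved bound on the electron's electric dipole moment, Science \textbf{381}, 46 (2023).
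\bibitem{CPEDM} F.~Abusaif et al., Storage ring to search for electric dipole moments of charged particles: feasibility study, arXiv:1912.07881.
\end{thebibliography}

\end{document}
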